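\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\riem}{\hat{\mathbb C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\poly}{\operatorname{poly}}

\title{Computational complexity of Brolin-Lyubich measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binder, Braverman, Rojas and Yampolsky proved that the Brolin-Lyubich measure $\lambda_R$ of a rational map $R$ is computable, and that for each fixed $R$ exponential time suffices. We give a single algorithm which finds the mass of a pixel, up to a margin proportional to its size, in time polynomial in the number of digits. Integrals of real-analytic functions are also computed in polynomial time. No assumption on the dynamics is needed. We then approximate $\lambda_R$ in the Wasserstein metric in a time which is optimal, up to a polynomial factor, for every individual $R$. Finally, we show that the margin cannot be removed: computing the distribution function of $\lambda_R$ from the coefficients of $R$ is $\#P$-hard in every degree $d\ge3$.
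\end{abstract}

\maketitle

\section{Foreword}

The Brolin-Lyubich measure $\lambda_R$ of a rational map $R$ of degree $d\ge 2$ describes the distribution of the iterated preimages of a typical point. Binder, Braverman, Rojas and Yampolsky \cite{BBRY} proved that one algorithm computes $\lambda_R$ from the coefficients of $R$. Their algorithm is an exhaustive search and comes with no time bound. They also gave, for each $R$ separately, an algorithm which reaches precision $2^{-n}$ in time $\exp(c(R)n)$. In this paper we determine how fast the computation can be done.

\subsection*{Drawing a set and drawing a measure}
The complexity of a planar set is measured by the time needed to colour one pixel. The algorithm must say ``yes'' if the pixel meets the set, and ``no'' if a slightly larger pixel misses it \cite{BY}. In this sense Julia sets can have arbitrarily high complexity \cite{BBY}, or fail to be computable at all \cite{BY}.

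For a measure, the corresponding task is to find the shade of a pixel. By a \emph{rectangle} we mean a closed rectangle $Q\subset\CC$ with rational vertices and sides parallel to the axes. Let $\ell(Q)$ be the length of its longer side, and let $Q^{[q]}$ be the rectangle obtained by moving each side outwards by $\ell(Q)/q$. We ask for a rational number $\beta$ such that
\begin{equation}\label{pixel}
\lambda_R(Q)-2^{-n}\le \beta\le\lambda_R(Q^{[q]})+2^{-n}.
\end{equation}

\subsection*{Results}
The map is given by an oracle for its coefficients, scaled to have modulus at most $1$. Its \emph{size} is $s(R)=d+\log_2^+(1/|\Res|)$, where $\Res$ is the resultant of the numerator and the denominator. If the coefficients are rational, $s(R)$ is polynomial in their bit length.

\medskip\noindent
{\bf Theorem A.} {\it There is a single algorithm which solves \eqref{pixel} for every rational map of degree at least two, in time polynomial in $n$, $q$, $s(R)$ and the bit length of $Q$.

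Moreover, if $f:\riem\to\RR$ is real-analytic and polynomial-time computable, then $\int f\,d\lambda_R$ can be computed with error $2^{-n}$ in time polynomial in $n$ and $s(R)$.}
\medskip

Thus the mass of a pixel of side $2^{-n}$ is found to $n$ digits in polynomial time, even when the support of the measure is not computable.

In \cite{BBRY} the required output is a finite list of atoms which is $2^{-n}$-close to $\lambda_R$ in the Wasserstein metric $W_1$. Let $\cN_R(n)$ be the smallest number of atoms in such a list. No algorithm can run in fewer than $\cN_R(n)$ steps, and this bound can essentially be met.

\medskip\noindent
{\bf Theorem B.} {\it There is a single algorithm which, for every $R$ and $n$, outputs a finitely supported probability measure $\nu$ with $W_1(\nu,\lambda_R)\le2^{-n}$ in time
$$\cN_R(n)\cdot\poly(n,s(R))$$
and in polynomial working space.}
\medskip

We always have $\cN_R(n)=O(4^n)$, and this order is attained by Latt\`es maps. So Theorem B contains both of the results of \cite{BBRY} quoted above, and replaces $\exp(c(R)n)$ by the sharp universal rate $4^n$, up to a polynomial factor.

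One would like to remove the margin from \eqref{pixel}. This amounts to computing the distribution function $\lambda_R\{\re z\le x,\ \im z\le y\}$ in polynomial time, which is the strongest of the usual notions of a polynomial-time measure (see \cite{BGR}). Unless all counting problems are easy, it cannot be done.

\medskip\noindent
{\bf Theorem C.} {\it Fix $d\ge3$. For maps of degree $d$ with coefficients in $\ZZ[i]$, the problem \eqref{pixel}, with $n$ written in unary and $q$ in binary, is $\#P$-complete under polynomial-time Turing reductions. In particular, it is $\#P$-hard to compute $n$ digits of $\lambda_R(Q)$, or of the distribution function of $\lambda_R$.}
\medskip

In Theorem C the map is part of the input. We do not know whether the statement holds for $d=2$, or for one fixed map.

\subsection*{Earlier work}
The survey \cite{RY} records the exponential bound of \cite{BBRY}, and we know of no later improvement for general rational maps. Computability has since been extended to other equilibrium states \cite{BHLZ,BHLS}. The bound in \cite{BBRY} rests on the equidistribution rates of \cite{DO,DS10}, recently sharpened by Hao and Ji \cite{HJ}. Better rates do not by themselves give polynomial time, because there are exponentially many preimages to list.

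For uniformly expanding analytic systems, Chebyshev interpolation of the transfer operator converges exponentially fast; see Bandtlow and Slipantschuk \cite{BS} and Wormell \cite{W}. We use the same interpolation without any expansion. The $m$-th iterate of the transfer operator creates only $O(dm)$ singular points, and away from them the Koebe theorem gives analytic bounds which do not depend on $m$. The iterate can therefore be stored on polynomially many squares, graded towards the singular points as in the fast multipole method \cite{GR}.

Three further ingredients are borrowed. The contraction of the Dirichlet integral in Lemma \ref{equi} is the Sobolev space method of Dinh and Sibony \cite{DS06}. The stopping rule in the proof of Theorem B is the adaptive partition used in quantization theory \cite{KNZ}. Theorem C combines DeMarco's limit measures for degenerating maps \cite{DeM} with the encoding of subset sums by quadratic congruences due to Manders and Adleman \cite{MA}.

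\section{Rational mappings and Brolin-Lyubich measure}

\subsection{The Riemann sphere}
We use the chordal metric
$$\sigma(z,w)=\frac{|z-w|}{\sqrt{1+|z|^2}\sqrt{1+|w|^2}}$$
and the spherical area $\omega$ of total mass one. A ball of radius $r\le1$ has area $r^2$. We work in the two coordinates $z$ and $1/z$. In each of them $\sigma$ is at most the Euclidean distance, and is comparable to it on bounded sets. A \emph{cell} is a closed dyadic subsquare of $[-1,1]^2$ in one of the two coordinates. The two cells of side $2$ cover $\riem$.

The Dirichlet integral $D(f)=\int|\nabla f|^2dx\,dy$ is conformally invariant. The Poincar\'e inequality on the sphere gives $\|f-\int f\,d\omega\|_2^2\le D(f)$, where the norm is that of $L^2(\omega)$. Unless stated otherwise, $C$ denotes an absolute constant which may change from line to line.

\subsection{The transfer operator}
For continuous $f$ put
$$Lf(z)=\frac1d\sum_{R(w)=z}f(w),$$
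counting preimages with multiplicity. By \cite{Bro,Lyu,FLM}, there is a probability measure $\lambda=\lambda_R$ such that $L^mf(z)\to\int f\,d\lambda$ for all continuous $f$ and all $z$ outside a set of at most two points. It satisfies $\int Lf\,d\lambda=\int f\,d\lambda$, and it is carried to the measure of the conjugate map by a M\"obius change of coordinate.

Let $\Lambda\ge1$ be a Lipschitz constant of $R$ for $\sigma$. It also bounds the spherical derivative $R^\#$.

\begin{lem}\label{equi}
For $f\in C^1(\riem)$ and $m\ge0$,
$$\Big\|L^mf-\int f\,d\lambda\Big\|_2\le4\Lambda\, d^{-m/2}\sqrt{D(f)}.$$
\end{lem}

\begin{proof}
Away from the critical values of $R^j$, the function $L^jf$ is locally the average of $f\circ g$ over the $d^j$ inverse branches $g$. The Cauchy-Schwarz inequality and conformal invariance give $D(L^jf)\le d^{-j}D(f)$. Finite sets are removable, so $L^jf\in W^{1,2}$.

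Let $I_j=\int L^jf\,d\omega$ and $h=(R^\#)^2/d$. Then $\int h\,d\omega=1$ and $h\le\Lambda^2/d$, so $\|h\|_2\le\Lambda d^{-1/2}$. By a change of variables,
$$|I_{j+1}-I_j|=\Big|\int(L^jf-I_j)\,h\,d\omega\Big|\le\Lambda\, d^{-(j+1)/2}\sqrt{D(f)}.$$
By dominated convergence $I_j\to\int f\,d\lambda$. Sum over $j\ge m$, and add the bound $\|L^mf-I_m\|_2\le d^{-m/2}\sqrt{D(f)}$.
\end{proof}

\section{Complexity}

\subsection{Algorithms with oracles}
Time is the number of steps of a Turing machine. An oracle for a number returns a rational $2^{-p}$-approximation at a cost of $p$ steps, and always gives the same answer to the same query. A \emph{rational point} is a point of $\mathbb Q(i)\cup\{\infty\}$. A function on $\riem$ is polynomial-time computable if its value at a rational point can be found to $p$ digits in time polynomial in $p$ and the bit length of the point.

We need two classical facts about monic polynomials of degree $d$ with coefficients bounded by $B\ge1$. First, all the zeros, with multiplicities, can be found to $p$ digits in time polynomial in $d$, $\log B$ and $p$ \cite{Pan}. Second, if the coefficients of two such polynomials differ by at most $\ve$, their zeros can be matched within distance $CdB\ve^{1/d}$ (Ostrowski's theorem, see \cite{RS}).

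These facts extend to the zeros in $\riem$ of a binary form $G$ of degree $d$ whose largest coefficient has modulus between $2^{-b}$ and $2^b$. Indeed, by Lagrange interpolation $|G(j,1)|\ge2^{-b-O(d\log d)}$ for some $j\in\{0,\dots,d\}$, and the substitution $z=j+1/w$ gives a polynomial in $w$ with leading coefficient $G(j,1)$. The zeros are therefore computable in time polynomial in $d,b,p$. For fixed $d$ and $b$, a perturbation of size $\ve$ moves them by $O(\ve^{1/d})$ in the metric $\sigma$.

\subsection{Computing with a rational map}
The input consists of $d$ and an oracle for a pair $F=(F_1,F_2)$ of binary forms of degree $d$, with coefficients of modulus at most $1$, such that $R=F_1/F_2$. We write $s=s(R)$ and $\Res=\Res(F_1,F_2)$.

\begin{lem}\label{basic}
In time polynomial in $s$ one can find an integer Lipschitz constant $\Lambda=2^{O(s^2)}$ for $R$. The critical values of $R$, and the image and the $d$ preimages of a point given by an oracle, can be found within $2^{-p}$ in time polynomial in $s$ and $p$.
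\end{lem}

\begin{proof}
Evaluating the Sylvester determinant with increasing precision, we find $s$ up to an additive constant. The forms $\Res\cdot X^{2d-1}$ and $\Res\cdot Y^{2d-1}$ are combinations of $F_1$ and $F_2$, with multipliers whose coefficients are minors of the Sylvester matrix. Hence $\|F\|\ge2^{-O(s^2)}$ on the unit sphere of $\CC^2$. On that sphere $R^\#=|\det DF|/(d\|F\|^2)$. This gives $\Lambda$, and shows that $R$ can be evaluated in polynomial time.

The critical points are the zeros of the form $\det DF$. The preimages of a unit vector $(y_1,y_2)$ are the zeros of $y_2F_1-y_1F_2$. Each of these forms has modulus at least $2^{-O(s^2)}$ at some unit vector. For the first, take a point where $R^\#\ge1$; for the second, take a preimage of the antipode of $[y_1:y_2]$. So the root-finding algorithm applies.
\end{proof}

\subsection{Finite approximations of a measure}
The distance $W_1(\mu,\nu)$ is the supremum of $|\int f\,d\mu-\int f\,d\nu|$ over functions which are $1$-Lipschitz for $\sigma$. If $\nu$ is supported on a set $A$, then
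\begin{equation}\label{quant}
\int\sigma(z,A)\,d\lambda(z)\le W_1(\lambda,\nu).
\end{equation}
Moving the mass of $\lambda$ to a $2^{-n}$-net shows that $\cN_R(n)=O(4^n)$. For a Latt\`es map, $\lambda$ is comparable to area on some disk. The left side of \eqref{quant} is then at least a constant times $|A|^{-1/2}$, so $\cN_R(n)\asymp4^n$.

\section{Complexity of Brolin-Lyubich measure}

\subsection{Some preliminaries}
We begin with a class of functions which is preserved by the transfer operator with no loss in the constants.

\begin{defn}
Let $S\subset\riem$ be finite and non-empty, and let $K\ge2$. A continuous function $f:\riem\to\RR$ is \emph{$(S,K)$-regular} if, for every univalent map $g:\DD\to\riem\setminus S$, the function $(x,y)\mapsto f(g(x+iy))$ extends from the real square $|x|,|y|<1/K$ to a holomorphic function of modulus at most $1$ on the complex bidisk $|x|,|y|<1/K$.
\end{defn}

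Regularity persists when $S$ or $K$ is enlarged. It is preserved by products, by averages, and by $f\mapsto(1-f)/2$. A regular function satisfies $|f|\le1$. Rotating a point $z$ to $0$ and applying the Cauchy estimate with $g(\zeta)=\sigma(z,S)\zeta$, we see that the spherical gradient of $f$ at $z$ is at most $2K/\sigma(z,S)$. Hence
\begin{equation}\label{lip}
|f(z)-f(z')|\le\frac{CK}{\delta}\,\sigma(z,z')\qquad\text{if }\sigma(z,S)\ge\delta\text{ and }\sigma(z,z')\le\delta/2.
\end{equation}

Let $V$ be the set of critical values of $R$. It has at most $2d-2$ points.

\begin{lem}\label{inv}
If $f$ is $(S,K)$-regular, then $Lf$ is $(R(S)\cup V,K)$-regular.
\end{lem}

\begin{proof}
Let $g:\DD\to\riem$ be univalent and omit $R(S)\cup V$. It has $d$ lifts $g_1,\dots,g_d$ with $R\circ g_i=g$. They are univalent and omit $S$, and $(Lf)\circ g$ is the average of the functions $f\circ g_i$.
\end{proof}

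\begin{lem}\label{strip}
Let $G$ be a M\"obius map and $0<h\le1$. Let $f:\riem\to\RR$ be continuous, and suppose that $f(G^{-1}(e^{t+i\theta}))=\Phi(t,\theta)$ for real $t,\theta$, where $\Phi$ is holomorphic and $|\Phi|\le1$ for $|\im t|,|\im\theta|<h$. Then $f$ is $(G^{-1}\{0,\infty\},16/h)$-regular.
\end{lem}

\begin{proof}
Let $g$ be univalent and omit $G^{-1}\{0,\infty\}$, and put $u=\log(G\circ g)$. Since $G\circ g$ is univalent and omits $0$ and $\infty$, the Koebe $1/4$ theorem gives $|u'(\zeta)|\le4/(1-|\zeta|)$. Thus $|u(\zeta)-u(0)|\le8|\zeta|$ for $|\zeta|\le1/2$.

Put $u^*(\zeta)=\overline{u(\bar\zeta)}$. The functions $\re u(x+iy)$ and $\im u(x+iy)$ extend holomorphically as
$$\frac{u(x+iy)+u^*(x-iy)}2\qquad\text{and}\qquad\frac{u(x+iy)-u^*(x-iy)}{2i}.$$
For $|x|,|y|<h/16$ these differ by less than $h$ from their values at the origin, which are real. So they may be substituted into $\Phi$.
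\end{proof}

\begin{lem}\label{bump}
For a rectangle $Q$ in either coordinate and integers $p,q\ge1$, there is a smooth function $\chi:\riem\to[0,1]$ such that
$$\chi\ge1-2^{-p}\text{ on }Q,\qquad\chi\le2^{-p}\text{ outside }Q^{[q]}.$$
It is $(S,K)$-regular for a set $S$ of five rational points, with $K=O(q^2p)$, and $D(\chi)=O(q^2p)$. The set $S$ and the values of $\chi$ at rational points are computable in time polynomial in $p$, $q$ and the bit lengths.
\end{lem}

\begin{proof}
After a rational affine change of coordinate, $Q$ is centred at $0$ and $\ell(Q)=2$. For $\iota\in\{\pm1,\pm i\}$ let $h_\iota\le1$ be the distance from $0$ to the side of $Q$ in the direction $\iota$. Put
$$G_\iota(z)=\frac{z+q\iota}{q+h_\iota+1/q},\qquad k=3q^2(p+2),\qquad\chi=\prod_\iota\frac1{1+|G_\iota|^{2k}}.$$
On $Q$ we have $|z+q\iota|\le q+h_\iota+1/(2q)$, so $|G_\iota|\le1-1/(6q^2)$ for every $\iota$. Outside $Q^{[q]}$ we have $|z+q\iota|\ge q+h_\iota+2/q$ for some $\iota$, so $|G_\iota|\ge1+1/(3q^2)$. This gives the two bounds on $\chi$.

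Each factor has the form of Lemma \ref{strip} with $\Phi=1/(1+e^{2kt})$. For $|\im t|<\pi/(4k)$ we have $\re e^{2kt}>0$ and hence $|\Phi|\le1$. So $\chi$ is regular, with $K=21k$ and $S=\{\infty,\pm q,\pm iq\}$. The Dirichlet integral of a factor is $2\pi\int\Phi'(t)^2dt\le\pi k$. Finally, $\sqrt{D}$ is subadditive on products of functions bounded by $1$.
\end{proof}

The next two lemmas show how to store a regular function. The \emph{nodes} of a cell are the $N^2$ points whose coordinates, after the cell is rescaled to $[-1,1]^2$, are zeros of the Chebyshev polynomial $T_N$.

\begin{lem}\label{interp}
Let $f$ be $(S,K)$-regular, and let $Q$ be a cell with centre $c$ such that $\sigma(c,S)\ge4K\ell(Q)$. Suppose the values of $f$ at the nodes are given with error at most $\ve$, where $2^{-N}\le\ve\le1$. Then one can compute, in polynomial time, a polynomial $P$ in the rescaled coordinates, of degree less than $N$ in each and with $O(N)$-bit coefficients, such that $|P-f|\le10N^2\ve$ on $Q$.
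\end{lem}

\begin{proof}
Apply the definition of regularity to $g(\zeta)=c+4K\ell(Q)\zeta$. In the rescaled coordinates, $f$ is holomorphic and bounded by $1$ on the bidisk of radius $8$. Its Taylor polynomial of degree less than $N$ in each variable approximates it on $Q$ within $3\cdot8^{-N}\le2^{-N}$.

In one variable, each Chebyshev coefficient of the interpolant is at most twice the maximum of the data. So interpolation at the $N^2$ nodes has norm at most $4N^2$. It reproduces the Taylor polynomial, and the interpolant of the given values therefore differs from $f$ by at most $4N^2(\ve+2^{-N})+2^{-N}\le9N^2\ve$. Now round the coefficients.
\end{proof}

\begin{lem}\label{whitney}
Let $0<\delta\le1$, and let $\tilde S$ be a list of $T$ rational points within Hausdorff distance $\delta/100$ of $S$. In time polynomial in $K$, $\log(1/\delta)$ and the bit length of $\tilde S$, one can list a family $\cW$ of $O(TK^2\log(K/\delta))$ cells such that:
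\begin{itemize}
\item[(a)] $\cW$ covers $\{z:\sigma(z,S)\ge\delta/2\}$;
\item[(b)] if $z\in Q\in\cW$, then $\sigma(z,S)\ge4K\ell(Q)\ge\delta/16$.
\end{itemize}
\end{lem}

\begin{proof}
Take all cells whose side $\ell$ and centre $c$ satisfy
$$\ell\ge\delta/(64K),\qquad8K\ell\le\sigma(c,\tilde S)\le32K\ell.$$
For each size and each point of $\tilde S$ there are $O(K^2)$ candidates. If $\sigma(z,S)\ge\delta/2$, choose a dyadic $\ell$ with $10K\ell\le\sigma(z,\tilde S)<20K\ell$. A cell of side $\ell$ containing $z$ then belongs to $\cW$, which proves (a). For (b), note that $\sigma(z,S)\ge8K\ell-\ell-\delta/100\ge4K\ell$.
\end{proof}

\subsection{Integration of regular functions}

\begin{thm}\label{main}
There is an algorithm with the following property. It is given $R$, integers $n,K,E\ge2$, a list $S$ of rational points, and an oracle for the values at rational points of an $(S,K)$-regular function $f\in C^1(\riem)$ with $D(f)\le E$. It outputs $\int f\,d\lambda_R$ with error at most $2^{-n}$, in time polynomial in $n$, $s(R)$, $K$, $\log E$ and the bit length of $S$.
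\end{thm}

\begin{proof}
Put $f_j=L^jf$, $S_0=S$ and $S_{j+1}=R(S_j)\cup V$. By Lemma \ref{inv}, $f_j$ is $(S_j,K)$-regular. For an integer $m$ to be chosen below, set
$$T=|S|+2dm,\qquad\delta_j=\frac{(16\Lambda)^{j-m}}{8T}\quad(0\le j\le m).$$
Then $|S_j|\le T$. Using Lemma \ref{basic}, and following the orbits of $S$ and $V$, we find lists $\tilde S_j$ of at most $T$ rational points within distance $\delta_j/100$ of $S_j$. Since $m$ iterations magnify errors by at most $\Lambda^m$, polynomially many digits suffice.

\smallskip
\emph{Step 1: reduction to one value of $f_m$.} The $T+1$ points $0,1/T,\dots,1$ are at mutual distances at least $1/(2T)$. So we can find one of them, $z_*$, with $\sigma(z_*,\tilde S_m)\ge1/(4T)$. Then $\sigma(z_*,S_m)\ge\delta_m$.

Let $I=\int f\,d\lambda$ and $\Delta=|f_m(z_*)-I|\le2$. By \eqref{lip}, $|f_m-I|\ge\Delta/2$ on a ball of radius $\Delta\delta_m/(CK)$ about $z_*$. Comparing with Lemma \ref{equi}, we get
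$$\Delta^2\le CKT\Lambda\sqrt E\;2^{-m/2}.$$
Choose the least $m$ for which the right side is at most $4^{-n-1}$. Then
$$m=O\big(n+\log(K\Lambda Ed\,|S|)\big),$$
and it is enough to compute $f_m(z_*)$ with error $2^{-n-1}$.

\smallskip
\emph{Step 2: computing the iterates.} Let $\cW_j$ be the family given by Lemma \ref{whitney} for $S_j$ and $\delta_j$. Put $\ve_j=(20N^2)^{j+1}2^{-N}$, where $N$ is the least positive integer for which $\ve_m\le2^{-n-2}$. Then $N=O((n+m)^2)$. By induction on $j$, we compute polynomials $P_{j,Q}$ such that
\begin{equation}\label{ind}
|P_{j,Q}-f_j|\le\ve_j\quad\text{on }Q,\qquad Q\in\cW_j.
\end{equation}

For $j=0$, the oracle and \eqref{lip} give the values of $f$ at the nodes with error $2^{-N}$, and Lemma \ref{interp} applies.

Suppose \eqref{ind} holds for $j$. We can then evaluate $f_j$ with error $2\ve_j$ at any point $w$ which is given by an oracle and satisfies $\sigma(w,S_j)\ge\delta_j$. To do so, take a rational point $w'$ within $\ve_j\delta_j/(CK)$ of $w$, find a cell $Q\in\cW_j$ containing $w'$, and output $P_{j,Q}(w')$. The cell exists by Lemma \ref{whitney}(a), and the error bound follows from \eqref{lip}.

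Now let $j<m$, and let $y$ be a node of a cell of $\cW_{j+1}$. By Lemma \ref{whitney}(b), $\sigma(y,S_{j+1})\ge\delta_{j+1}/16=\Lambda\delta_j$. Since $R(S_j)\subset S_{j+1}$ and $R$ is $\Lambda$-Lipschitz, every preimage $w$ of $y$ satisfies $\sigma(w,S_j)\ge\delta_j$. We find the $d$ preimages by Lemma \ref{basic}, evaluate $f_j$ at each of them, and take the average. This gives $f_{j+1}(y)$ with error $2\ve_j$. Lemma \ref{interp} now gives \eqref{ind} for $j+1$, because $10N^2\cdot2\ve_j=\ve_{j+1}$.

At the last step we evaluate $f_m(z_*)$ with error $2\ve_m\le2^{-n-1}$.

\smallskip
\emph{Running time.} There are $m+1$ rounds. Each treats $O(TK^2\log(K/\delta_0))$ cells with $N^2$ nodes apiece. All of $m$, $N$, $T$ and $\log(1/\delta_0)$ are polynomial in the parameters of the theorem, and so is the precision of every operation.
\end{proof}

\subsection{Proof of Theorem A}
Let $\chi$ be the function of Lemma \ref{bump} with $p=n+1$. Then
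$$\lambda(Q)-2^{-n-1}\le\int\chi\,d\lambda\le\lambda(Q^{[q]})+2^{-n-1}.$$
Computing the integral with error $2^{-n-1}$ by Theorem \ref{main} solves \eqref{pixel}. The same proof works for rectangles in the coordinate $1/z$.

Now let $f$ be real-analytic. Identify $\riem$ with the unit sphere of $\RR^3$. Then $f$ extends to a bounded holomorphic function on a neighbourhood of the sphere in $\CC^3$. The point $e^{t+i\theta}$ corresponds to
$$(\cos\theta/\cosh t,\ \sin\theta/\cosh t,\ \tanh t).$$
If $|\im t|,|\im\theta|<h$, this point stays within $O(h)$ of the real sphere, uniformly in $\re t$ and $\re\theta$. By Lemma \ref{strip}, a constant multiple of $f$ is $(\{0,\infty\},K)$-regular for some $K$ depending only on $f$. Theorem \ref{main} applies again. \qed

\subsection{Proof of Theorem B}
For a square $Q$ write $3Q=Q^{[1]}$ and $9Q=(3Q)^{[1]}$. We need a partition of unity whose terms can be integrated quickly.

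\begin{lem}\label{pu}
Let $Q_1,\dots,Q_M$ be squares, let $\eta=2^{-p}$, and let $\chi_i$ be the function of Lemma \ref{bump} for $Q_i$ with $q=1$. Put $\varphi_i=\chi_i\prod_{l<i}(1-\chi_l)$. Then:
\begin{itemize}
\item[(a)] $\varphi_i\ge0$, $\varphi_i\le\eta$ outside $3Q_i$, $\sum\varphi_i\le1$, and $\sum\varphi_i\ge1-\eta$ on $\bigcup Q_i$.
\item[(b)] Suppose we are given $Q_i$ and a list of squares $Q_l$, $l<i$, which includes all those for which $3Q_l$ meets $3Q_i$. Then we can compute a dyadic number $w_i$ with
$$0\le w_i\le\int\varphi_i\,d\lambda\le w_i+3M\eta$$
in time polynomial in $p$, $s(R)$, $\log M$ and the bit length of these data.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from $\sum\varphi_i=1-\prod(1-\chi_i)$. For (b), let $\psi$ be the product of $\chi_i$ and the factors $1-\chi_l$ for the $r$ listed squares. Outside $3Q_i$, both $\psi$ and $\varphi_i$ lie in $[0,\eta]$. On $3Q_i$, every omitted factor is at least $1-\eta$. Hence $0\le\psi-\varphi_i\le M\eta$.

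The function $2^{-r}\psi$ is regular with $K=O(p)$ and at most $5(r+1)$ singular points, and its Dirichlet integral is $O((r+1)^2p)$. So Theorem \ref{main}, with $r$ extra digits, gives $\int\psi\,d\lambda$ with error $\eta$. Subtract $(M+1)\eta$ and take the positive part.
\end{proof}

Let $\ve=2^{-n}$ and $\cN=\cN_R(n)$. The algorithm first chooses a cover by cells and then assigns weights to them.

\smallskip
\emph{Step 1: an adaptive cover.} Let $\tau=2^{-j}$ with $j\ge0$. For a cell $Q$, Theorem A gives a number $\beta(Q)$ with
$$\lambda(3Q)-\tau/4\le\beta(Q)\le\lambda(9Q)+\tau/4.$$
Start with the two cells of side $2$, and split a cell into four whenever $\ell(Q)\beta(Q)>\tau$. Then
\begin{equation}\label{stop}
\ell(Q)\lambda(9Q)\ge\tau/2\ \text{ for split cells},\qquad\ell(Q)\lambda(3Q)\le2\tau\ \text{ for leaves}.
\end{equation}
In particular, split cells occur in at most $j+3$ generations. The leaves cover $\riem$; let $M_j$ be their number.

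By \eqref{quant} there is a set $A$ of $\cN$ points with $\int\sigma(z,A)\,d\lambda\le\ve$. Let $t\ge1$, and consider the split cells of a given side $\ell$. At most $Ct^2\cN$ of them satisfy $\sigma(9Q,A)\le t\ell$. For each of the others, \eqref{stop} gives
$$\int_{9Q}\sigma(z,A)\,d\lambda\ge t\tau/2.$$
The squares $9Q$ have bounded overlap, so there are at most $C\ve/(t\tau)$ such cells. Thus $M_j\le C(j+3)\big(t^2\cN+\ve/(t\tau)\big)$. Taking $t=24C(j+3)$, we obtain
\begin{equation}\label{count}
M_j\le C_1(j+3)^3\cN+2^j\ve/24
\end{equation}
with an absolute constant $C_1\ge1$.

The algorithm counts $M_0,M_1,\dots$ and stops at the first $j$ with $M_j\le2^j\ve/12$. Let $j_*$ be the least index for which $C_1(j_*+3)^3\cN\le2^{j_*}\ve/24$. By \eqref{count}, the algorithm stops at some $j\le j_*$. Since $\cN=O(4^n)$, we have $j_*=O(n)$. By minimality, $2^{j_*}\ve=O(n^3\cN)$. Hence $M_j=O(n^3\cN)$ for every $j$ which is tried.

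\smallskip
\emph{Step 2: the weights.} Fix the final $j$ and put $M=M_j$, so that $6M\tau\le\ve/2$. Order the leaves $Q_1,\dots,Q_M$ by decreasing size, and lexicographically within each size. Let $c_i$ be their centres. Take $\eta=2^{-p}\le\ve/(10M^2)$ with $p=O(n)$.

If $l<i$ and $3Q_l$ meets $3Q_i$, then $\sigma(c_l,c_i)\le6\ell(Q_l)$. Only $O(1)$ cells of each size satisfy this inequality. Whether a cell is a leaf is decided by computing $\beta$ for it and its ancestors. So the list required by Lemma \ref{pu}(b) has $O(n)$ members and is found in polynomial time. We output
$$\nu=\sum_iw_i\delta_{c_i}+\Big(1-\sum_iw_i\Big)\delta_0.$$

Let $f$ be $1$-Lipschitz with $f(0)=0$, so that $|f|\le1$. By Lemma \ref{pu} and \eqref{stop},
\begin{align*}
\Big|\int f\,d\lambda-\int f\,d\nu\Big|
&\le\eta+\sum_i\int|f-f(c_i)|\,\varphi_i\,d\lambda+3M^2\eta\\
&\le\sum_i3\ell(Q_i)\lambda(3Q_i)+5M^2\eta\ \le\ 6M\tau+\ve/2\ \le\ \ve.
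\end{align*}
Each tree is traversed depth first and need not be stored. The time spent at each vertex, and the working space, are polynomial in $n$ and $s(R)$. \qed

\section{The distribution function}

In this section $d\ge3$ is fixed, and constants may depend on $d$. We reduce from the following problem: given positive integers $a_1,\dots,a_N$, find
$$Z=\#\Big\{\mathbf s\in\{\pm1\}^N:\ \sum s_ja_j=0\Big\}.$$
This counting version of the partition problem is $\#P$-hard, since the standard reductions through the subset sum problem preserve the number of solutions up to a known factor \cite{Sim,Val}.

\subsection{A degenerate Latt\`es map}
Let $\wp$ be the Weierstrass function of the lattice $\ZZ[i]$, and put $x(u)=\wp(u)/\wp(1/2)$. The map $x$ identifies $\riem$ with the quotient of the torus $\CC/\ZZ[i]$ by $u\mapsto-u$. Comparing divisors and the leading terms at $0$, we see that
$$x((1+i)u)=\phi(x(u)),\qquad\phi(z)=\frac{z^2-1}{2iz}.$$
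Let $\rho$ be the metric on $\riem$ induced by the flat metric of the torus. Since $x$ has only simple critical points, $\rho\le C\sigma^{1/2}$.

For small $\ve>0$ consider the map of degree $d$
$$R_\ve(z)=\phi(z)+\ve z^{d-1},$$
and write $\lambda_\ve$ for its Brolin-Lyubich measure. Define the probability measure
$$\mu=(d-2)\sum_{j\ge0}d^{-j-1}\sum_{(1+i)^ju=0}\delta_{x(u)},$$
where $u$ runs over the torus. The \emph{level} of $u$ is the least $j\ge0$ with $(1+i)^ju=0$. A point of level $j$ contributes the mass $\frac{d-2}{d-1}d^{-j}$ to $\mu$. By a theorem of DeMarco \cite{DeM}, $\lambda_\ve\to\mu$ as $\ve\to0$. We need a rate, and prove it directly.

\begin{lem}\label{rate}
If $X\subset X'$ are Borel sets and $\rho(X,\riem\setminus X')\ge r>0$, then
$$\lambda_\ve(X)\le\mu(X')+C\ve^{1/(2d)}/r,\qquad\mu(X)\le\lambda_\ve(X')+C\ve^{1/(2d)}/r.$$
\end{lem}

\begin{proof}
Let $f$ be Lipschitz for $\rho$, and put
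$$L_0f(x(u))=\frac1d\sum_{(1+i)u'=u}f(x(u')).$$
Then $\Lip(L_0f)\le\frac{\sqrt2}d\Lip f\le\frac12\Lip f$, and $\sup|L_0f|\le\frac23\sup|f|$.

The $R_\ve$-preimages of a unit vector $(y_1,y_2)$ are the zeros of the form
$$Y^{d-2}\big(y_2(X^2-Y^2)-2iy_1XY\big)+2i\ve y_2X^d.$$
At $\ve=0$ its largest coefficient is bounded below, and its zeros are the two $\phi$-preimages together with $\infty$, taken $d-2$ times. By Ostrowski's theorem, the zeros move by $O(\ve^{1/d})$ in the metric $\sigma$, uniformly in $(y_1,y_2)$. Integrating the transfer operator of $R_\ve$ against $\lambda_\ve$, we get
$$\int f\,d\lambda_\ve=\int L_0f\,d\lambda_\ve+\frac{d-2}d\,f(\infty)+O\big(\ve^{1/(2d)}\Lip f\big).$$
Apply this to $f,L_0f,L_0^2f,\dots$ and add. Since $\frac{d-2}d\sum_jL_0^jf(\infty)=\int f\,d\mu$, we obtain
$$\Big|\int f\,d\lambda_\ve-\int f\,d\mu\Big|\le C\ve^{1/(2d)}\Lip f.$$
Now take $f=\max(0,1-\rho(\cdot,X)/r)$.
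\end{proof}

\subsection{Dyadic points near a parabola}
Let $H$ be a positive integer. We use real coordinates $(t,v)$ on $\CC$ defined by
\begin{equation}\label{tv}
\zeta=t(H+i)+v.
\end{equation}
The numbers $H+i$ and $1$ form a basis of $\ZZ[i]$. For non-zero $(t,v)\in\ZZ[1/2]^2$, let $\ord\zeta$ be the exponent of $1+i$ in $\zeta$, and call $d^{\ord\zeta}$ the \emph{weight} of the point. If $m=\min(\ord_2t,\ord_2v)$, then
\begin{equation}\label{wt}
2m\le\ord\zeta\le2m+1.
\end{equation}
The choice of $b$ and $\theta_j$ in the next proof follows Manders and Adleman \cite{MA}.

\begin{lem}\label{arith}
From $a_1,\dots,a_N$ one can compute in polynomial time positive integers $b\ge3$, $c$, $W$, $Y\ge b+c$ and $J$, with $J$ polynomially bounded, such that the set
$$\Pi=\{(t,v):\ |t|<b/2,\ |t^2-bv-c|<4^{-J}\}$$
lies in $[-Y,Y]^2$, and the following holds for every $H$:
\begin{itemize}
\item[(a)] the dyadic points with $|t|\le b/8$ and $t^2-bv=c$ have total weight at least $ZW$;
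\item[(b)] the dyadic points of $\Pi$ have total weight at most $(Z+\frac18)W$.
\end{itemize}
\end{lem}

\begin{proof}
Let $k$ be the least integer with $\sum a_j<2^k$. Put $e=k+N+2$ and $W=d^{2e-2}$. Let $p_1,\dots,p_N$ be the first $N$ odd primes, let $r$ be the least integer with $3^r\ge2^{e+4}N$, and put $b=\prod p_j^r$. Choose $\theta_j=c_jb/p_j^r$ such that
$$1\le c_j\le2^{e+1},\qquad p_j\nmid c_j,\qquad\theta_j\equiv a_j\pmod{2^e}.$$
This is possible because the congruence has two solutions $c_j$ in the given range, and they differ by $2^e$. The sum $\Theta=\sum\theta_j$ is prime to $b$, and $\Theta\le b/8$. Choose $0<c<2^eb$ with
$$c\equiv\Theta^2\pmod b,\qquad c\equiv2^{e-1}\pmod{2^e}.$$
Put $Y=2^{e+1}b$; then $\Pi\subset[-Y,Y]^2$. Let $J$ be the least integer with $8dY^2(4/9)^J\le1$. Note that $\Pi$ does not contain the origin.

The number $c$ has exactly $2^N$ square roots modulo $b$. They are represented by the integers $t_{\mathbf s}=\sum s_j\theta_j$, since $t_{\mathbf s}\equiv s_j\Theta\pmod{p_j^r}$. Also $|t_{\mathbf s}|\le b/8$. We sort the dyadic points of $\Pi$ into three classes.

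\emph{Points on the parabola $t^2-bv=c$ with $t\in\ZZ$.} As $b$ is odd, $v$ is an integer, so $t=t_{\mathbf s}$ for some $\mathbf s$. Conversely, every $\mathbf s$ gives such a point. We have $t_{\mathbf s}\equiv\sum s_ja_j\pmod{2^e}$. If $\sum s_ja_j=0$, then $2^e\mid t$ and $\ord_2v=e-1$. Hence $\ord\zeta=2e-2$ and the weight is exactly $W$. This proves (a). If $\sum s_ja_j\ne0$, then $\ord_2t<k$, and by \eqref{wt} the weight is less than $d^{2k}$. These points contribute at most $2^Nd^{2k}$.

\emph{Points on the parabola with $t\notin\ZZ$.} If $\ord_2t=-j$, then $t'=2^jt$ satisfies $t'^2\equiv4^jc\pmod b$ and $|t'|<2^{j-1}b$. There are at most $2^{N+j}$ such points, each of weight at most $d^{1-2j}\le d\,9^{-j}$. Summing over $j\ge1$ gives at most $2^Nd$.

\emph{Points off the parabola.} On $2^{-J}\ZZ^2$ the expression $t^2-bv-c$ takes values in $4^{-J}\ZZ$. So these points have $\min(\ord_2t,\ord_2v)=-j$ with $j>J$. For each $j$ there are at most $9Y^24^j$ of them, each of weight at most $d\,9^{-j}$. Their total weight is at most $8dY^2(4/9)^J\le1$.

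The unwanted contributions add up to at most $3\cdot2^Nd^{2k}\le W/8$, which proves (b).
\end{proof}

\subsection{Proof of Theorem C}
We first prove hardness. Keep the numbers given by Lemma \ref{arith}, and put $\eta=4^{-J}/10$. The map $\Psi(t,v)=(t,t^2-bv)$ is a homeomorphism of $\RR^2$. For $0\le\alpha\le6$ let
$$B_\alpha=\{(\xi,y):\ |\xi|\le b/4+\alpha\eta,\ |y-c|\le\alpha\eta\}.$$
Then $B_6\subset\Psi(\Pi)$ and $B_6\subset[-Y,Y]^2$. We choose in turn $H$, $k$ and $\ve$, so that $\log H$, $k$ and $\log(1/\ve)$ are polynomial in the length of the input.

\smallskip
\emph{Step 1: a M\"obius map straightens the parabola.} Put $\gamma=1/(b(H^2+1))$. For $|\xi|,|y|\le Y$ let $z=\xi+i\gamma y$ and $w=z/(1+i\gamma z)$. For $H\ge CY^3$ we have $w=z-i\gamma z^2+O(\gamma^2Y^3)$, and so
$$\re w=\xi+O(\gamma^2Y^3),\qquad\im w=\gamma(y-\xi^2)+O(\gamma^2Y^3).$$
Let $(t,v)$ be the coordinates \eqref{tv} of $(H+i)w$. Then
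$$\im w=-b\gamma v,\qquad\re w=t+\frac{vH}{H^2+1}.$$
It follows that $bv=\xi^2-y+O(\gamma Y^3)$ and $t=\xi+O(Y^3/H)$. Therefore
$$\Psi(t,v)=(\xi,y)+O(Y^4/H).$$
Fix $H\ge CY^4/\eta$ so that this error is at most $\eta/2$ in each coordinate.

\smallskip
\emph{Step 2: placing the lattice on the sphere.} The function $x$ is univalent on the disk $|u-1/4|<1/8$. Put $\pi(\zeta)=x(1/4+2^{-k}\zeta)$ for $|\zeta|<2^{k-3}$. If such a $\zeta$ is dyadic and non-zero, then $\ord\zeta<2k-6$. Since $1/4$ has level $4$, the point $1/4+2^{-k}\zeta$ has level $2k-\ord\zeta$. Counting both $u$ and $-u$, we find
\begin{equation}\label{mass}
\mu(\{\pi(\zeta)\})=\kappa\,d^{\ord\zeta},\qquad\kappa=\frac{2(d-2)}{d-1}\,d^{-2k}.
\end{equation}
Apart from $\pi(0)$, these are all the atoms of $\mu$ in the image of $\pi$.

Using the $q$-expansion of $\wp$, compute in time polynomial in $k$ rational points $x_0$ and $x_1$ within $4^{-k}$ of $x(1/4)$ and $x'(1/4)\ne0$. Define the M\"obius map
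$$G(z)=x_0+2^{-k}x_1\,\frac{(H+i)z}{1+i\gamma z}.$$
For $z$ as in Step 1, Taylor's formula gives $G(z)=\pi(\zeta)$ with $\zeta=(H+i)w+O(2^{-k}H^2Y^2)$. Let $h(\xi,y)$ be the value of $\Psi$ at the coordinates of this $\zeta$. The extra error changes $\Psi$ by $O(2^{-k}H^3Y^3)$. Fix $k$ with $2^k\ge CH^3Y^3/\eta$. Then $h$ is continuous on $[-Y,Y]^2$ and differs from the identity by at most $\eta$ in each coordinate. Consequently $h(B_4)\subset B_5$, and, by the Brouwer fixed point theorem, $h(B_3)\supset B_2$.

Let $X_\alpha=\pi(\Psi^{-1}(B_\alpha))$, where points of $\RR^2$ are identified with complex numbers by \eqref{tv}. Put
$$Q=\{\xi+i\gamma y:(\xi,y)\in B_3\},\qquad q=\lceil b/(\gamma\eta)\rceil.$$
The rectangle $Q^{[q]}$ corresponds to a subset of $B_4$. Hence
\begin{equation}\label{sandwich}
X_2\subset G(Q)\subset G(Q^{[q]})\subset X_5.
\end{equation}

\smallskip
\emph{Step 3: reading off $Z$.} By \eqref{mass} and Lemma \ref{arith},
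$$\mu(X_0)\ge\kappa WZ,\qquad\mu(X_6)\le\kappa W(Z+\tfrac18).$$
The map $\zeta\mapsto\Psi(t,v)$ is $O(HY)$-Lipschitz near $\Pi$. So for $\alpha\le5$ the $\rho$-distance from $X_\alpha$ to the complement of $X_{\alpha+1}$ is at least $r=2^{-k}\eta/(CHY)$. Choose a negative power of two $\ve$ for which the error in Lemma \ref{rate} is at most $\kappa W/8$, and choose $n$ with $2^{-n}\le\kappa W/8$.

The map $R=G^{-1}\circ R_\ve\circ G$ has degree $d$. After clearing denominators, its coefficients are Gaussian integers of polynomial length. We have $\lambda_R(X)=\lambda_\ve(G(X))$ for Borel sets $X$. By \eqref{sandwich} and Lemma \ref{rate}, every solution $\beta$ of \eqref{pixel} satisfies
$$Z-\tfrac14\le\frac{\beta}{\kappa W}\le Z+\tfrac38.$$
Rounding gives $Z$, so \eqref{pixel} is $\#P$-hard. An approximation of $\lambda_R(Q)$ solves \eqref{pixel}. So does an approximation of the alternating sum of the values of the distribution function at the four corners of $Q^{[q]}$. These two problems are therefore $\#P$-hard as well.

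\smallskip
\emph{The upper bound.} It remains to solve \eqref{pixel} in polynomial time with a $\#P$ oracle. Take a grid of squares of side $\ell(Q)/(2q)$, and let $Q_1,\dots,Q_M$ be the squares which meet $Q$, in lexicographic order. Then $M=O(q^2)$ and $3Q_i\subset Q^{[q]}$. Each $3Q_i$ meets at most $49$ of the squares $3Q_l$. Apply Lemma \ref{pu} with $\eta=2^{-p}\le2^{-n}/(4M^2)$. By parts (a) and (b), $\beta=\sum w_i$ solves \eqref{pixel}. Each $w_i$ is non-negative and computable in polynomial time from the position of $Q_i$. After multiplication by a common power of two, their sum is a $\#P$ function. \qed

\begin{remark}
Theorems A and C show that the cost of \eqref{pixel} is polynomial in $q$, and that for $d\ge3$ it is polynomial in $\log q$ if and only if $\#P\subset FP$. The proof of hardness needs a Latt\`es map of degree at least two and one further unit of degree, so it does not reach $d=2$. The maps it produces degenerate as the input grows, so it does not decide whether a fixed map can have a hard distribution function.
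\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} O.~F. Bandtlow and J.~Slipantschuk. Lagrange approximation of transfer operators associated with holomorphic data. arXiv:2004.03534.

\bibitem{BBRY} I.~Binder, M.~Braverman, C.~Rojas, and M.~Yampolsky. Computability of Brolin-Lyubich measure. {\em Comm. Math. Phys.}, 308:743--771, 2011.

\bibitem{BBY} I.~Binder, M.~Braverman, and M.~Yampolsky. On computational complexity of Siegel Julia sets. {\em Comm. Math. Phys.}, 264:317--334, 2006.

\bibitem{BHLS} I.~Binder, Q.~He, Z.~Li, and X.~Shi. Computable thermodynamic formalism. arXiv:2512.01259.

\bibitem{BHLZ} I.~Binder, Q.~He, Z.~Li, and Y.~Zhang. On computability of equilibrium states. arXiv:2311.09374.

\bibitem{BGR} M.~Braverman, A.~Grigo, and C.~Rojas. Noise vs computational intractability in dynamics. arXiv:1201.0488.

\bibitem{BY} M.~Braverman and M.~Yampolsky. {\em Computability of Julia sets}. Springer, 2008.

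\bibitem{Bro} H.~Brolin. Invariant sets under iteration of rational functions. {\em Ark. Mat.}, 6:103--144, 1965.

\bibitem{DeM} L.~DeMarco. Iteration at the boundary of the space of rational maps. {\em Duke Math. J.}, 130:169--197, 2005.

\bibitem{DS06} T.-C. Dinh and N.~Sibony. Decay of correlations and the central limit theorem for meromorphic maps. {\em Comm. Pure Appl. Math.}, 59:754--768, 2006.

\bibitem{DS10} T.-C. Dinh and N.~Sibony. Equidistribution speed for endomorphisms of projective spaces. {\em Math. Ann.}, 347:613--626, 2010.

\bibitem{DO} D.~Drasin and Y.~Okuyama. Equidistribution and Nevanlinna theory. {\em Bull. Lond. Math. Soc.}, 39:603--613, 2007.

\bibitem{FLM} A.~Freire, A.~Lopes, and R.~Ma\~n\'e. An invariant measure for rational maps. {\em Bol. Soc. Brasil. Mat.}, 14:45--62, 1983.

\bibitem{GR} L.~Greengard and V.~Rokhlin. A fast algorithm for particle simulations. {\em J. Comput. Phys.}, 73:325--348, 1987.

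\bibitem{HJ} M.~Hao and Z.~Ji. Equidistribution speed of iterated preimages for rational maps on the Riemann sphere. arXiv:2602.13950.

\bibitem{KNZ} M.~Kesseb\"ohmer, A.~Niemann, and S.~Zhu. Quantization dimensions of compactly supported probability measures via R\'enyi dimensions. arXiv:2205.15776.

\bibitem{Lyu} M.~Lyubich. Entropy properties of rational endomorphisms of the Riemann sphere. {\em Ergodic Theory Dynam. Systems}, 3:351--385, 1983.

\bibitem{MA} K.~Manders and L.~Adleman. NP-complete decision problems for binary quadratics. {\em J. Comput. System Sci.}, 16:168--184, 1978.

\bibitem{Pan} V.~Y. Pan. Univariate polynomials: nearly optimal algorithms for numerical factorization and root-finding. {\em J. Symbolic Comput.}, 33:701--733, 2002.

\bibitem{RS} Q.~I. Rahman and G.~Schmeisser. {\em Analytic theory of polynomials}. Oxford University Press, 2002.

\bibitem{RY} C.~Rojas and M.~Yampolsky. Computable geometric complex analysis and complex dynamics. arXiv:1703.06459.

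\bibitem{Sim} J.~Simon. On the difference between one and many. In {\em Automata, Languages and Programming}, Lecture Notes in Comput. Sci. 52, pages 480--491. Springer, 1977.

\bibitem{Val} L.~G. Valiant. The complexity of enumeration and reliability problems. {\em SIAM J. Comput.}, 8:410--421, 1979.

\bibitem{W} C.~L. Wormell. Highly accurate and fine-scale estimation of equilibrium measures. arXiv:2312.11052.

\end{thebibliography}

\end{document}
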